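\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rel}[1]{\mathrel{\gamma_{#1}}}

\begin{document}

\title{Supernilpotent Taylor Algebras Embed in Expanded Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebra with a Taylor term is $n$-supernilpotent if and only if it embeds in an algebra of the same variety which has an $n$-supernilpotent expansion by a group operation. Equivalently, its operations are restrictions of polynomial maps on a filtered group of degree $n-1$. This replaces the loops in Wires's characterization of supernilpotent Mal'cev algebras by groups, removes the Mal'cev hypothesis, and extends to every $n$ the theorem of Kearnes and Szendrei that abelian Taylor algebras are quasi-affine. We prove the corresponding statement for supernilpotent congruences, and show that the group can always be taken abelian if and only if $n\le 3$.
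\end{abstract}

\maketitle

\section{Introduction}

Commutator theory has two basic representation theorems for abelian algebras. Herrmann \cite{herrmann} proved that in a congruence modular variety they are polynomially equivalent to modules. Kearnes and Szendrei \cite{KS} proved that if there is only a Taylor term, they are still \emph{quasi-affine}, that is, subreducts of algebras polynomially equivalent to modules. The second hypothesis is as weak as an idempotent Mal'cev condition can be, since every nontrivial such condition yields a Taylor term \cite{taylor}.

The higher commutators of Bulatov \cite{bulatov}, developed for Mal'cev algebras by Aichinger and Mudrinski \cite{AM}, place abelianness at the bottom of a hierarchy. Following Wires \cite{wires}, we call an algebra \emph{$n$-supernilpotent} if the $n$-ary commutator $[1,\ldots,1]_n$ vanishes; many authors shift this index by one. Mudrinski \cite{mudrinski} described the $3$-supernilpotent Mal'cev algebras as certain expanded groups. Wires \cite[Thm.~3.10]{wires} obtained the analogue of Herrmann's theorem for all $n$. A Mal'cev algebra is $n$-supernilpotent exactly when it is polynomially equivalent to an expanded loop of a special kind, and its polynomials are then loop products of absorbing polynomials of arity less than $n$.

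Later work has gone in two directions. Moorhead \cite{moorhead} proved that supernilpotent Taylor algebras are nilpotent. This brings all varieties with a weak difference term within the scope of Wires's theorem, but gives no representation for the remaining Taylor algebras. In the other direction, groups have been found near the loop. Semani\v{s}inov\'a and Stanovsk\'y \cite{SS} showed that the multiplication group of an $n$-supernilpotent loop is nilpotent of class less than $n$. Aichinger \cite{aichinger} showed that a nilpotent Mal'cev algebra can be expanded by an abelian group operation without increasing its nilpotence class; his construction need not preserve $n$-supernilpotence.

Our purpose is to prove the analogue of the Kearnes--Szendrei theorem for all $n$, with a group in place of the loop. We show (Theorem \ref{thm:main}) that \emph{a Taylor algebra $\A$ is $n$-supernilpotent if and only if it is a subalgebra of an algebra in $\V(\A)$ which has an $n$-supernilpotent expansion by a group operation}. Thus neither the identities nor the value of $n$ change, and no finiteness is assumed. The operations of $\A$ become polynomial maps on a filtered nilpotent group whose filtration induces exactly the commutators $[1,\ldots,1]_j$ of $\A$. The same holds blockwise for supernilpotent congruences (Theorem \ref{thm:cong}). To our knowledge the result is new even for loops. The group can always be taken abelian when $n\le3$, but for no larger $n$ (Theorem \ref{thm:abelian}).

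We work with the cube relations attached to higher commutators by Opr\v{s}al \cite{oprsal} and Moorhead \cite{moorhead}. We treat them in the language of cubespaces and nilspaces, due to Host and Kra \cite{HK} and Antol\'{\i}n Camarena and Szegedy \cite{ACS}. The one substantial result we import for the embedding is Moorhead's Theorem \ref{thm:moorhead}. The idea of using the Taylor identities one position at a time comes from \cite{taylor,KS}. The construction of \cite{KS} is linear, however, and Theorem \ref{thm:abelian} shows that no linear construction can work for $n\ge4$. Instead we show that a Taylor term lets us complete any corner of a cube after applying suitable unary polynomials, and that these local completions can be made global.

Section \ref{sec:prelim} collects the facts about cubespaces and filtered groups that we need. Section \ref{sec:taylor} contains all the arguments that use the Taylor identities. In Section \ref{sec:groups} we build the larger algebra and its group operation. The characterization and its consequences are in Section \ref{sec:main}.

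\section{Commutators, Cubes and Filtrations}\label{sec:prelim}

Throughout, $n\ge2$ and $[k]=\{1,\ldots,k\}$. A \emph{subreduct} is a subalgebra of a reduct, and $\V(\A)$ is the variety generated by $\A$. An $r$-ary operation $t$ is a \emph{Taylor operation} if it is idempotent and for each $i\in[r]$ it satisfies an identity
\begin{equation}\label{eq:taylor}
t(u_1,\ldots,u_r)=t(w_1,\ldots,w_r),\qquad u_l,w_l\in\{x,y\},\quad u_i=x,\quad w_i=y .
\end{equation}
A \emph{Taylor algebra} is an algebra with such a term operation.

Let $Q_k=\{0,1\}^k$, ordered coordinatewise, with top vertex $\one$. The \emph{weight} $|\omega|$ of a vertex is its number of ones, and we identify $Q_\omega=\{v:v\le\omega\}$ with $Q_{|\omega|}$. Given maps $q_0,q_1$ on $Q_k$, we write $[q_0,q_1]$ for the map $(\omega,\varepsilon)\mapsto q_\varepsilon(\omega)$ on $Q_{k+1}$.

Let $\theta,\delta\in\Con\A$. For a polynomial $f$ and $\theta$-related tuples $\mathbf a_i^0,\mathbf a_i^1$ ($i\in[n]$), write the map $\omega\mapsto f(\mathbf a_1^{\omega_1},\ldots,\mathbf a_n^{\omega_n})$ as $[q_0,q_1]$. The \emph{term condition modulo $\delta$} requires of all such maps that, if $q_0(v)\mathrel\delta q_1(v)$ for all $v\ne\one$, then $q_0(\one)\mathrel\delta q_1(\one)$. The least $\delta$ for which it holds is $[\theta,\ldots,\theta]_n$, and $\theta$ is \emph{$n$-supernilpotent} if this is $0_A$. The term condition is inherited by subreducts.

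\subsection{Cubespaces}

The elementary facts here are adapted from nilspace theory \cite{ACS,candela,GMV}. We include proofs because we do not assume corner completion. A \emph{cube morphism} $\rho:Q_l\to Q_k$ is a map each of whose coordinates is constant or of the form $v_i$ or $1-v_i$.

\begin{definition}
A \emph{cubespace} is a set $X$ together with sets of maps $Q_k\to X$ ($k\ge0$), called \emph{$k$-cubes}, such that
\begin{enumerate}
\item every point is a $0$-cube;
\item if $q$ is a cube and $\rho$ is a cube morphism, then $q\circ\rho$ is a cube;
\item (gluing) if $[q_0,q_1]$ and $[q_1,q_2]$ are cubes, then so is $[q_0,q_2]$.
\end{enumerate}
A \emph{morphism} of cubespaces is a map which sends cubes to cubes.
\end{definition}

Gluing is usually not part of the definition, but all our spaces have it. By (2) it is available in every coordinate direction. The $1$-cubes form an equivalence relation whose classes are the \emph{components}, and every cube lies in one component. We call $X$ \emph{connected} if it has just one component. Subsets carry the induced cubes, and products carry the coordinatewise cubes.

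A \emph{partial cube} on a nonempty down-set $D\subseteq Q_k$ is a map $D\to X$ whose restriction to $Q_\omega$ is a cube for each $\omega\in D$. A \emph{$k$-corner} is a partial cube on $Q_k\setminus\{\one\}$, and a \emph{completion} of it is a cube extending it. We call $X$ \emph{$n$-complete} if every $k$-corner with $k\ge n$ has exactly one completion. A subset of an $n$-complete cubespace is \emph{closed} if it contains the completions of its $k$-corners for all $k\ge n$. Components are closed. Closed subsets and products of $n$-complete cubespaces are $n$-complete.

\begin{lemma}\label{lem:extend}
Let $c$ be a partial cube on $D\subseteq Q_k$. Suppose that for each $\omega\notin D$ all $|\omega|$-corners in $X$ have completions. Then $c$ extends to a cube.
\end{lemma}
\begin{proof}
If $\omega$ is minimal outside $D$, then $c$ restricts to a corner on $Q_\omega\setminus\{\omega\}$. A completion of this corner extends $c$ to a partial cube on $D\cup\{\omega\}$. Repeat.
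\end{proof}

For $j\ge1$, let $\langle x,y\rangle_j:Q_j\to X$ take the value $y$ at $\one$ and $x$ elsewhere. Write $x\rel j y$ if this map is a cube. So $\gamma_1$ is the relation of lying in the same component.

\begin{lemma}\label{lem:replace}
Let $q$ be a $j$-cube with $q(\one)=x$, and let $q'$ be obtained from $q$ by changing this value to $y$. Then $q'$ is a cube if and only if $x\rel jy$. The $\gamma_j$ are equivalence relations preserved by morphisms, and $\gamma_{j+1}\subseteq\gamma_j$.
\end{lemma}
\begin{proof}
By gluing one direction at a time, a map $\{0,1,2\}^j\to X$ which is a cube on each unit subcube is a cube on $\{0,2\}^j$. We use two such maps. Each takes the value $y$ at $(2,\ldots,2)$, and elsewhere they are given by
\[
v\mapsto q\bigl((\min(v_i,1))_i\bigr)\qquad\text{and}\qquad v\mapsto q\bigl((|v_i-1|)_i\bigr).
\]
On every unit subcube except $\{1,2\}^j$, both have the form $q\circ\rho$. The first is $\langle x,y\rangle_j$ on $\{1,2\}^j$ and $q'$ on $\{0,2\}^j$, and for the second it is the other way round. This proves the equivalence. Applying it with $q=\langle z,x\rangle_j$ gives symmetry and transitivity. The remaining assertions are immediate.
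\end{proof}

By reflection, Lemma \ref{lem:replace} applies at every vertex. It shows that $\gamma_n$ is trivial (equal to the identity relation) exactly when all corners of dimension at least $n$ have at most one completion.

For pairs in $\gamma_j$, write $(x,y)\parallel_j(x',y')$ if $[\langle x,y\rangle_j,\langle x',y'\rangle_j]$ is a cube. This is an equivalence relation on $\gamma_j$, and morphisms preserve it.

\begin{lemma}\label{lem:parallel}
Let $x\rel jy$ in a cubespace $X$.
\begin{enumerate}
\item If $(x,y)\parallel_j(x',y')$ and $(x,y)\parallel_j(x',y'')$, then $y'\rel{j+1}y''$.
\item If $(x,y)\parallel_j(x',y')$ and $x'\rel{j+1}y'$, then $x\rel{j+1}y$.
\item If $f:X\times W\to Y$ is a morphism and $w\rel1w'$, then
\[
(f(x,w),f(y,w))\parallel_j(f(x,w'),f(y,w')).
\]
\item If $X$ is connected and its $(j+1)$-corners have completions, then for every $x'$ there is $y'$ with $(x,y)\parallel_j(x',y')$.
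\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is an instance of Lemma \ref{lem:replace}. In (2), the same lemma gives $(x',x')\parallel_j(x,y)$. Also $(x',x')\parallel_j(x,x)$ because $x\rel1x'$, so (1) applies. For (3), apply $f$ to the cube $[(\langle x,y\rangle_j,w),(\langle x,y\rangle_j,w')]$. For (4), complete the corner obtained from $[\langle x,y\rangle_j,\langle x',x'\rangle_j]$ by deleting its top vertex.
\end{proof}

\subsection{The Cubespace of a Congruence}

\begin{lemma}\label{lem:tc}
Suppose the universe of $\B$ is a cubespace and the basic operations of $\B$ are morphisms. Then each $\gamma_j$ is a congruence, and $[\gamma_1,\ldots,\gamma_1]_j\le\gamma_j$ for $j\ge2$.
\end{lemma}
\begin{proof}
The first assertion is clear. The maps $[q_0,q_1]$ in the $j$-ary term condition for $\gamma_1$ are cubes. If $q_0(v)\rel jq_1(v)$ for all $v\neq\one$, then Lemma \ref{lem:replace} lets us change these values $q_1(v)$ to $q_0(v)$ one at a time. The resulting cube agrees with $[q_0,q_0]$ off the top vertex, so $q_0(\one)\rel jq_1(\one)$.
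\end{proof}

Let $\theta\in\Con\A$. A map $Q_k\to A$ is \emph{elementary} if it depends on at most one coordinate and its values lie in one $\theta$-block. Let $\Delta_k(\theta)$ be the least subuniverse of $\A^{Q_k}$ which contains the elementary maps and is closed under gluing in every direction.

\begin{lemma}\label{lem:delta}
The sets $\Delta_k(\theta)$ make $A$ into a cubespace $A_\theta$. Its components are the $\theta$-blocks, and the operations of $\A$ are morphisms.
\end{lemma}
\begin{proof}
Only closure under cube morphisms needs proof. Let $R$ be the set of all $q:Q_k\to A$ such that $q\circ\rho\in\Delta_l(\theta)$ for every cube morphism $\rho:Q_l\to Q_k$. It is a subuniverse, contains the elementary maps and is invariant under permutations of coordinates. So it suffices to show that $[a,b],[b,c]\in R$ implies $[a,c]\in R$.

Write $\rho=(\sigma,\tau)$, where $\tau$ is the last coordinate. There is nothing to prove if $\tau$ is constant. Otherwise $\tau$ is $v_i$ or $1-v_i$. Let $\sigma_0$ be $\sigma$ with $v_i$ frozen at the value for which $\tau=0$. Then $[a,c]\circ\rho$ is obtained by gluing $[a,b]\circ(\sigma_0,\tau)$ and $[b,c]\circ\rho$ in direction $i$.
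\end{proof}

Moorhead's \emph{hypercommutator} is defined by imposing the term condition on a relation $\Delta(\theta,\ldots,\theta)$, which is the relation $\Delta_n(\theta)$ above. He proves that in a Taylor algebra it agrees with $[\theta,\ldots,\theta]_n$. Applied to the cubes $\langle x,y\rangle_n$, his result reads as follows.

\begin{theorem}[\cite{moorhead}]\label{thm:moorhead}
If $\theta$ is an $n$-supernilpotent congruence of a Taylor algebra $\A$, then $\gamma_n$ is trivial in $A_\theta$.
\end{theorem}

\subsection{Filtered Groups}

A \emph{filtered group} is a group $K$ with subgroups $K=K_0=K_1\ge K_2\ge\cdots$ such that $[K_i,K_j]\le K_{i+j}$. It has \emph{degree $n-1$} if $K_n=\{e\}$. For $g\in K$ and $\omega\in Q_k$, let $g^{[\omega]}:Q_k\to K$ be $g$ on $\{v:v\ge\omega\}$ and $e$ elsewhere. The \emph{Host--Kra $k$-cubes} are the elements of the subgroup of $K^{Q_k}$ generated by the $g^{[\omega]}$ with $g\in K_{|\omega|}$. They make $K$ a connected cubespace in which $x\rel jy$ if and only if $x^{-1}y\in K_j$ \cite[Sec.~2.2]{candela}.

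A \emph{polynomial map} from a product of filtered groups to a filtered group is a morphism for these cubes. This agrees with the definition of Lazard and Leibman by iterated differences \cite[Thm.~2.2.14]{candela}. Multiplication and inversion are polynomial maps.

Fix a linear order on $Q_k$ in which weights do not decrease. Every map $q:Q_k\to K$ is uniquely an ordered product
\begin{equation}\label{eq:factor}
q=\prod_{\omega}g_\omega^{[\omega]},
\end{equation}
since the equations $q(\omega)=\prod_{v\le\omega}g_v$ determine $g_\omega$ recursively as a group word in the values $q(v)$, $v\le\omega$.

\begin{lemma}\label{lem:HK}
Let $K$ be a group and a connected cubespace in which multiplication and inversion are morphisms. Put $K_0=K$ and $K_j=\{g:e\rel jg\}$. These subgroups form a filtration, and $q$ is a cube if and only if $g_\omega\in K_{|\omega|}$ for all $\omega$ in \eqref{eq:factor}. In particular, the cubes of $K$ are its Host--Kra cubes.
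\end{lemma}
\begin{proof}
The $k$-cubes form a group, which contains $g^{[\omega]}$ whenever $g\in K_{|\omega|}$. If $\omega,\omega'\in Q_{i+j}$ are complementary vertices of weights $i$ and $j$, then the commutator of $g^{[\omega]}$ and $h^{[\omega']}$ is $[g,h]^{[\one]}$. Hence $[K_i,K_j]\le K_{i+j}$.

Now let $q$ be a cube, and suppose $g_v\in K_{|v|}$ for all $v$ preceding $\omega$. Cancelling these factors on the left leaves a cube whose restriction to $Q_\omega$ is $\langle e,g_\omega\rangle_{|\omega|}$. Thus $g_\omega\in K_{|\omega|}$.
\end{proof}

\section{Taylor Cubespaces}\label{sec:taylor}

\begin{definition}
A \emph{Taylor cubespace} is a connected cubespace $X$ with a Taylor operation $t:X^r\to X$ which is a morphism. An \emph{$i$-translation} is a morphism
\[
z\mapsto t(a_1,\ldots,a_{i-1},z,a_{i+1},\ldots,a_r)
\]
with parameters $a_l\in X$. A \emph{chain} is a formal composite of translations. A set $S$ of chains is \emph{persistent} if it contains the empty chain and has the following property: whenever $p\in S$ and $p_i$ is an $i$-translation for each $i\in[r]$, at least one of the chains $p_ip$ is in $S$.
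\end{definition}

A chain remembers its parameters, so it also acts on any larger set to which $t$ extends. In an abelian algebra $t$ behaves like an affine combination, and translations behave like its coefficients. The first lemma reflects the fact that these coefficients sum to $1$.

\begin{lemma}\label{lem:separate}
Let $X$ be a Taylor cubespace, and let $p_i$ be an $i$-translation for each $i\in[r]$. If $p_i(x)\rel kp_i(y)$ for all $i$, then $x\rel ky$.
\end{lemma}
\begin{proof}
We have $x\rel1y$. Suppose $x\rel jy$ with $j<k$, and let $z_i=t(y,\ldots,y,x,\ldots,x)$ with $i$ copies of $y$. By Lemma \ref{lem:parallel}(3), $(z_{i-1},z_i)\parallel_j(p_i(x),p_i(y))$. So $z_{i-1}\rel{j+1}z_i$ by Lemma \ref{lem:parallel}(2). Since $z_0=x$ and $z_r=y$, we get $x\rel{j+1}y$.
\end{proof}

The next lemma is the only place where the identities \eqref{eq:taylor} are used directly.

\begin{lemma}\label{lem:local}
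Let $c$ be a corner in a Taylor cubespace and $S$ a persistent set of chains. Then $p\circ c$ has a completion for some $p\in S$.
\end{lemma}
\begin{proof}
Let $c$ be a $k$-corner, and list the vertices of $Q_k\setminus\{\one\}$ so that weights do not decrease. For each initial segment of the list we find $p\in S$ and a $k$-cube $q$ which agrees with $p\circ c$ on that segment. For the first vertex, take the empty chain and a constant cube.

Suppose $p$ and $q$ work for the vertices preceding $\omega$, and put $x=q(\omega)$ and $y=p(c(\omega))$. The restrictions of $q$ and $p\circ c$ to $Q_\omega$ are cubes which agree off $\omega$, so $x\rel{|\omega|}y$. Let $U=\{v:v\ge\omega\}$. Any map $Q_k\to\{x,y\}$ which is constant on $U$ and constant off $U$ is then a cube. Indeed, it is constant, or it is $\langle x,y\rangle_{|\omega|}$ or $\langle y,x\rangle_{|\omega|}$ composed with a projection.

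For each $i$, evaluate the $i$-th identity \eqref{eq:taylor} at these elements $x$ and $y$. Let $p_i'$ be the $i$-translation with parameters $u_l$, and $p_i$ the one with parameters $w_l$. Then $p_i'(x)=p_i(y)$. Choose $i$ with $p_ip\in S$, and define
\[
q'(v)=\begin{cases}p_i'(q(v))&\text{if }v\in U,\\ p_i(q(v))&\text{if }v\notin U.\end{cases}
\]
We have $q'=t(h_1,\ldots,h_{i-1},q,h_{i+1},\ldots,h_r)$, where $h_l$ equals $u_l$ on $U$ and $w_l$ off $U$. So $q'$ is a cube. The vertices preceding $\omega$ lie outside $U$, so $q'$ agrees with $p_ip\circ c$ there. Finally, $q'(\omega)=p_i'(x)=p_i(y)=p_ip(c(\omega))$.
\end{proof}

We apply Lemma \ref{lem:local} three times, with three different persistent sets.

\begin{proposition}\label{prop:separate}
Let $X$ be a Taylor cubespace in which $\gamma_n$ is trivial, and let $a\ne b$ in $X$. There is a morphism $\varphi$ from $X$ to an $n$-complete cubespace with $\varphi(a)\neq\varphi(b)$.
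\end{proposition}
\begin{proof}
The $n$-complete cubespaces form an elementary class in the language with one relation symbol for each dimension. By compactness, it is enough to define $\varphi$ on an arbitrary finite subset of $X$ containing $a$ and $b$. Such a subset lies in a countable subset closed under $t$, so we may assume that $X$ is countable.

We construct a direct system $X_0\to X_1\to\cdots$ in which each $X_s$ is a copy of $X$, each arrow is a chain, and the images $a_s,b_s$ of $a,b$ stay distinct. There are countably many pairs $(s,c)$ with $c$ a corner of $X_s$. Schedule them so that $(s,c)$ is treated at some stage $s'\ge s$. At that stage, the set of chains $p$ with $p(a_{s'})\neq p(b_{s'})$ is persistent, by Lemma \ref{lem:separate} with $k=n$. By Lemma \ref{lem:local}, one of these chains sends the image of $c$ to a corner which has a completion. Use this chain as the next arrow.

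Let $Y$ be the direct limit, whose cubes are the images of the cubes of the $X_s$. Any finitely many cubes of $Y$, with finitely many equalities among their vertices, come from a single $X_s$. Hence $Y$ is a cubespace, $\gamma_n$ is trivial in $Y$, and every corner of $Y$ is the image of a corner of some $X_s$ and so has a completion. Take $\varphi$ to be the map $X_0\to Y$.
\end{proof}

The operation $t$ need not act on $Y$; we repair this in Section \ref{sec:groups}. The next proposition shows that only corners of high dimension will have to be completed there.

\begin{proposition}\label{prop:descent}
In an $n$-complete Taylor cubespace, every corner has a completion.
\end{proposition}
\begin{proof}
We use descending induction on the dimension $k$, the case $k\ge n$ being given. Assume that all corners of dimension greater than $k$ have completions, and let $c$ be a $k$-corner.

First, whether $p_i\circ c$ has a completion does not depend on the choice of the $i$-translation $p_i$. For let $q$ complete $p_i\circ c$, and let $p_i'$ be another $i$-translation. Then $[q,p_i'\circ c]$ is a $(k+1)$-corner. Its face $\omega_{k+1}=0$ is $q$. Its face $\omega_l=0$, for $l\le k$, is the image under $t$ of a face of $c$ and of edges joining the two lists of parameters. A completion of this corner restricts to a completion of $p_i'\circ c$.

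Second, suppose that $p_i\circ c$ has a completion for every $i\in[r]$. We claim that $c$ has one. The map
\[
(\omega^1,\ldots,\omega^r)\mapsto t(c(\omega^1),\ldots,c(\omega^r))
\]
is a partial cube on the down-set $(Q_k\setminus\{\one\})^r$ of $Q_{kr}$. The missing vertices all have weight greater than $k$, except for the $r$ vertices $(\mathbf 0,\ldots,\one,\ldots,\mathbf 0)$. The corner below the $i$-th of these is the image of $c$ under the $i$-translation with all parameters equal to $c(\mathbf 0)$. It has a completion by the previous paragraph. After filling in these $r$ vertices, Lemma \ref{lem:extend} gives a $kr$-cube. Its restriction to the diagonal $\omega^1=\cdots=\omega^r$ is a $k$-cube, which extends $t(c,\ldots,c)=c$.

The claim holds for every $k$-corner. So if $c$ had no completion, the set of chains $p$ for which $p\circ c$ has no completion would be persistent. This contradicts Lemma \ref{lem:local}.
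\end{proof}

Completing the $2$-corners one at a time does not give an operation that preserves cubes. To obtain one, we complete corners in a space of operations.

\begin{proposition}\label{prop:malcev}
Every $n$-complete Taylor cubespace $X$ has a Mal'cev operation $m:X^3\to X$ which is a morphism.
\end{proposition}
\begin{proof}
Let $P$ be the direct power $X^{X^3}$, with $t$ acting pointwise. It is an $n$-complete Taylor cubespace. Let $H\subseteq P$ be the set of idempotent morphisms $X^3\to X$. It is closed under $t$ and contains the projections $\pi_1,\pi_2,\pi_3$. With the cubes induced from $P$, it is a Taylor cubespace.

\smallskip
\emph{Step 1. Let $g\in P$, and for each $i$ let $p_i$ be an $i$-translation with parameters in $H$. If every $p_i(g)$ is a morphism, then $g$ is a morphism.}

We show by induction on $l$ that $g$ preserves $l$-cubes, the case $l=0$ being trivial. Let $z$ be an $l$-cube of $X^3$. Off the top vertex, $g\circ z$ is a corner, which has a completion $q$ by Proposition \ref{prop:descent}. Put $x=q(\one)$ and $y=g(z(\one))$. If $p_i$ has parameters $h_s$, then
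\[
t(h_1\circ z,\ldots,q,\ldots,h_r\circ z)\qquad\text{and}\qquad p_i(g)\circ z=t(h_1\circ z,\ldots,g\circ z,\ldots,h_r\circ z)
\]
are cubes which agree off $\one$. Hence $\bar p_i(x)\rel l\bar p_i(y)$, where $\bar p_i$ is the $i$-translation of $X$ with parameters $h_s(z(\one))$. Lemma \ref{lem:separate} gives $x\rel ly$, and so $g\circ z$ is a cube by Lemma \ref{lem:replace}.

\smallskip
\emph{Step 2. $H$ is closed in $P$.}

Let $c$ be a $k$-corner in $H$ with $k\ge n$, and let $h\in P$ be the top vertex of its completion. At the coordinate $(x,x,x)$ the corner is constant with value $x$, so $h$ is idempotent. Suppose $h$ is not a morphism. By Step 1, the chains $p$ of $H$ for which $p(h)$ is not a morphism form a persistent set. Lemma \ref{lem:local} gives such a chain for which $p\circ c$ has a completion in $H$. But $p$ acts on $P$ as a morphism, so the unique completion of $p\circ c$ in $P$ has top vertex $p(h)$. Then $p(h)\in H$, a contradiction.

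\smallskip
\emph{Step 3. $H$ contains a Mal'cev operation.}

By Step 2 and Proposition \ref{prop:descent}, every corner of $H$ has a completion in $H$. Define morphisms $\alpha,\beta:H\to H$ by
\[
(\alpha h)(x,y,z)=h(x,y,y),\qquad(\beta h)(x,y,z)=h(y,y,z).
\]
Then $\alpha^2=\alpha$ and $\beta^2=\beta$, while $\alpha\beta$ and $\beta\alpha$ are constant with value $\pi_2$. For each $j$ we find $h\in H$ with $\alpha h\rel j\pi_1$ and $\beta h\rel j\pi_3$. Any $h$ will do for $j=1$, and for $j=n$ these are the Mal'cev identities.

Given $h$ for $j$, use Lemma \ref{lem:parallel}(4) to choose $h'$ with $(\alpha h,\pi_1)\parallel_j(h,h')$. Applying $\alpha$ and $\beta$ gives
\[
(\alpha h,\pi_1)\parallel_j(\alpha h,\alpha h'),\qquad(\pi_2,\pi_2)\parallel_j(\beta h,\beta h').
\]
By Lemma \ref{lem:parallel}(1) and (2), $\alpha h'\rel{j+1}\pi_1$ and $\beta h'\rel{j+1}\beta h$. In particular $\beta h'\rel j\pi_3$, so we may choose $h''$ with $(\beta h',\pi_3)\parallel_j(h',h'')$. The same argument gives $\beta h''\rel{j+1}\pi_3$ and $\alpha h''\rel{j+1}\alpha h'\rel{j+1}\pi_1$.
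\end{proof}

\section{Completions and Groups}\label{sec:groups}

Let $\Hom(X,Y)$ be the set of morphisms from $X$ to $Y$. Declare $\Phi:Q_k\to\Hom(X,Y)$ to be a cube if, for all $l$ and every $l$-cube $q$ of $X$, the map
\begin{equation}\label{eq:hom}
(\omega,v)\mapsto\Phi(\omega)(q(v))
\end{equation}
is a $(k+l)$-cube of $Y$. This makes $\Hom(X,Y)$ a cubespace. Its cubes are not in general those of the direct power used in Proposition \ref{prop:malcev}.

A map $f:W\times X\to Y$ is a morphism if and only if $w\mapsto f(w,\cdot)$ is a morphism $W\to\Hom(X,Y)$. One direction follows by applying $f$ to cubes $(\omega,v)\mapsto(q'(\omega),q(v))$, and the other by restricting \eqref{eq:hom} to the diagonal. We refer to this as \emph{currying}. It shows that evaluation is a morphism, as is the embedding of $Y$ by constant maps. Morphisms $Y^s\to Y$ act pointwise as morphisms of $\Hom(X,Y)$. If $\gamma_n$ is trivial in $Y$, then it is trivial in $\Hom(X,Y)$.

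\subsection{Completing an Algebra}

\begin{lemma}\label{lem:hom}
If $Y$ is $n$-complete, then so is $\Hom(X,Y)$.
\end{lemma}
\begin{proof}
Let $\Phi$ be a $k$-corner with $k\ge n$. We are forced to define $\Phi(\one)(x)$ by completing the corner $\omega\mapsto\Phi(\omega)(x)$. For an $l$-cube $q$ of $X$, formula \eqref{eq:hom} gives a partial cube on $(Q_k\setminus\{\one\})\times Q_l$. This extends to a cube by Lemma \ref{lem:extend}. By uniqueness of completions on each face $Q_k\times\{v\}$, the new values are the $\Phi(\one)(q(v))$. So $\Phi(\one)$ is a morphism and $\Phi$ is a cube.
\end{proof}

The extension of the operations in the next proof is an instance of Day's reflection theorem \cite{day}. We give the direct argument.

\begin{proposition}\label{prop:hull}
Let $\theta$ be an $n$-supernilpotent congruence of a Taylor algebra $\A$. Then $\A$ is a subalgebra of some $\B\in\V(\A)$ whose universe is an $n$-complete cubespace, in such a way that
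\begin{enumerate}
\item the basic operations of $\B$ and the inclusion $A_\theta\to B$ are morphisms;
\item every morphism from $A_\theta$ to an $n$-complete cubespace extends to $B$;
\item the intersection of $A$ with each component of $B$ is a $\theta$-block.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a set of representatives, up to isomorphism, of all morphisms from $A_\theta$ to $n$-complete cubespaces of cardinality at most $|A|+\aleph_0$. Let $\eta$ be the resulting morphism into the product of their targets, and let $B$ be the least closed subset containing $\eta(A)$.

Every morphism $\varphi$ from $A_\theta$ to an $n$-complete cubespace $Y$ factors through $\eta:A_\theta\to B$. Indeed, the closure of $\varphi(A)$ has cardinality at most $|A|+\aleph_0$, so a projection does the job. The factorization is unique, because the set on which two morphisms $B\to Y$ agree is closed.

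Apply this to $\Hom(W,Y)$, which is $n$-complete by Lemma \ref{lem:hom}. By currying, every morphism $A_\theta\times W\to Y$ factors uniquely through $B\times W$. Treating one variable at a time, we see that every morphism $A_\theta^s\to Y$ factors uniquely through $B^s$. Hence each basic operation of $\A$ induces a unique morphism $B^s\to B$ for which $\eta$ is a homomorphism. The two sides of an identity of $\A$ give morphisms $B^s\to B$ which agree on $\eta(A)^s$, so they are equal. Thus $\B\in\V(\A)$.

The set $A/\theta$, with only constant cubes, is $n$-complete, and the quotient map is a morphism. So $\eta$ sends different $\theta$-blocks into different components. The union of the components which meet $\eta(A)$ is closed, so it is all of $B$.

It remains to see that $\eta$ is injective on each block. A block is a Taylor cubespace, and $\gamma_n$ is trivial in it by Theorem \ref{thm:moorhead}. By Proposition \ref{prop:separate}, any two of its points are separated by a morphism to an $n$-complete cubespace. Extend this morphism to $A_\theta$ by a constant on the other blocks. It factors through $\eta$, so $\eta$ separates the two points.
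\end{proof}

\subsection{From a Mal'cev Operation to a Group}

In this subsection $X$ is a connected cubespace in which $\gamma_n$ is trivial, and $m$ is a Mal'cev operation on $X$ which is a morphism.

\begin{lemma}\label{lem:divide}
Let $\varphi:X^2\to X$ be a morphism and $o\in X$, and suppose $\varphi(x,o)=x$ for all $x$. Then there is a morphism $\psi:X^2\to X$ such that $\psi(\cdot,y)$ is the inverse of $\varphi(\cdot,y)$ for every $y$.
\end{lemma}
\begin{proof}
If $x\rel jx'$, then Lemma \ref{lem:parallel}(3) gives
\begin{equation}\label{eq:unip}
(x,x')\parallel_j(\varphi(x,y),\varphi(x',y)).
\end{equation}
So if $\varphi(x,y)=\varphi(x',y)$, then $x\rel jx'$ implies $x\rel{j+1}x'$. Hence $\varphi(\cdot,y)$ is injective.

Define morphisms $\psi_1(z,y)=z$ and
\[
\psi_{j+1}(z,y)=m\bigl(\psi_j(z,y),\,\varphi(\psi_j(z,y),y),\,z\bigr).
\]
We claim that $\varphi(\psi_j(z,y),y)\rel jz$. This is clear for $j=1$. Write $u=\psi_j(z,y)$, $w=\varphi(u,y)$ and $u'=m(u,w,z)$, and assume $w\rel jz$. By Lemma \ref{lem:parallel}(3) and \eqref{eq:unip},
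\begin{align*}
(w,z)=(m(w,w,w),m(w,w,z))&\parallel_j(m(u,w,w),m(u,w,z))\\
&=(u,u')\parallel_j(w,\varphi(u',y)).
\end{align*}
So $\varphi(u',y)\rel{j+1}z$ by Lemma \ref{lem:parallel}(1). Take $\psi=\psi_n$.
\end{proof}

The group in the next proposition is a group of translations in the sense of \cite{HK,ACS}. It plays the part of the multiplication group in \cite{SS}. We move it onto the component of the constant maps, just as one identifies the components of a space of maps into an $H$-space. This step keeps us inside the variety.

\begin{proposition}\label{prop:group}
Let $W$ be a connected cubespace, and let $K$ be the component of $\Hom(X\times W,X)$ which contains the constant maps. Then $K$ carries the structure of a filtered group of degree $n-1$ whose Host--Kra cubes are the cubes of $K$.
\end{proposition}
\begin{proof}
Let $\pi:X\times W\to X$ be the projection. The operation
\[
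(g*g')(x,w)=g(g'(x,w),w)
\]
makes $\Hom(X\times W,X)$ a monoid with identity $\pi$, and it is a morphism by currying. Hence the component $E$ of $\pi$ is a submonoid. It is also closed under the pointwise action of $m$, and $\gamma_n$ is trivial in it. Apply Lemma \ref{lem:divide} to $E$, the operation $*$ and the element $\pi$. Every $g\in E$ then has a left inverse $\psi(\pi,g)$. So $E$ is a group, and inversion is a morphism. By Lemma \ref{lem:HK}, $E$ is a filtered group of degree $n-1$ with its Host--Kra cubes.

Now fix $o\in X$, and apply Lemma \ref{lem:divide} to $\varphi(x,y)=m(x,o,y)$ on $X$. It shows that the pointwise map $h\mapsto m(h,o,\pi)$ is an automorphism of the cubespace $\Hom(X\times W,X)$. This automorphism sends the constant $o$ to $\pi$, so it maps $K$ isomorphically onto $E$.
\end{proof}

\section{Supernilpotent Taylor Algebras}\label{sec:main}

We begin with congruences, since the statement for algebras is a special case.

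\begin{theorem}\label{thm:cong}
Let $\A$ be a Taylor algebra and $\theta\in\Con\A$. The following are equivalent:
\begin{enumerate}
\item $\theta$ is $n$-supernilpotent;
\item $\A$ is a subreduct of a Mal'cev algebra which has an $n$-supernilpotent congruence restricting to $\theta$;
\item $\A$ is a subalgebra of some $\G\in\V(\A)$ with a congruence $\beta$ such that
\begin{enumerate}
\item the intersection of $A$ with each $\beta$-block is a $\theta$-block,
\item each $\beta$-block is a filtered group of degree $n-1$, and
\item each basic operation of $\G$ restricts to a polynomial map on every product of $\beta$-blocks.
\end{enumerate}
\end{enumerate}
Moreover, (3) can be arranged so that, for all $j\ge2$ and all $a,b\in A$ in a $\beta$-block $K$,
\begin{equation}\label{eq:series}
(a,b)\in[\theta,\ldots,\theta]_j\iff a^{-1}b\in K_j .
\end{equation}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(3)$: Take $\B$ from Proposition \ref{prop:hull}, and let $B_\lambda$ ($\lambda\in A/\theta$) be its components. The Taylor term of $\A$ is a Taylor term of $\B$, and by idempotence it preserves each $B_\lambda$. So each $B_\lambda$ is an $n$-complete Taylor cubespace, and Proposition \ref{prop:malcev} gives it a Mal'cev morphism.

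Let $P=\prod_\lambda B_\lambda$, a connected cubespace. Then $\Hom(P,B)$ is a subuniverse of $\B^P$, and the operations act on it as morphisms. Let $K^\lambda$ be the component of $\Hom(P,B)$ which contains the constant maps into $B_\lambda$, and let $G=\bigcup_\lambda K^\lambda$. Morphisms send components into components, and the operations send constants to constants. So $G$ is the universe of a subalgebra $\G\le\B^P$, and $\G\in\V(\A)$. Identify $\B$ with the subalgebra of constants, and let $\beta$ be the congruence $\gamma_1$ of $\G$.

Evaluation at a point of $P$ is a morphism. So all members of $K^\lambda$ take their values in $B_\lambda$, and (a) follows. It also follows that $K^\lambda$ is the component of the constants in $\Hom(P,B_\lambda)$. Proposition \ref{prop:group}, with $X=B_\lambda$ and $W=\prod_{\mu\ne\lambda}B_\mu$, now gives (b) and (c).

$(3)\Rightarrow(2)$: Give $G$ the cubespace structure whose cubes are the Host--Kra cubes of the blocks. Define $m(x,y,z)$ to be $xy^{-1}z$ if all three arguments lie in one block, $z$ if only $x$ and $y$ lie in a common block, and $x$ otherwise. This is a Mal'cev operation. It is a morphism on each product of blocks, hence a morphism. By Lemma \ref{lem:tc}, $\beta$ is an $n$-supernilpotent congruence of the expansion $\langle\G,m\rangle$.

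$(2)\Rightarrow(1)$: The term condition passes to subreducts.

Finally, we check \eqref{eq:series} for the algebra $\G$ constructed above. Put $\delta=[\theta,\ldots,\theta]_j$. The right side of \eqref{eq:series} says that $a\rel jb$ in $G$, and Lemma \ref{lem:tc} shows that the left side implies it. The converse is trivial for $j\ge n$, so let $j<n$. The congruence $\theta/\delta$ of $\A/\delta$ is $j$-supernilpotent. By Proposition \ref{prop:hull}, there is an injective morphism from $(A/\delta)_{\theta/\delta}$ to a $j$-complete cubespace $Y$. Composing it with the quotient map gives a morphism $A_\theta\to Y$ with kernel $\delta$. Since $Y$ is also $n$-complete, this morphism extends to $B$, and then to $G$ through evaluation at a point. As $\gamma_j$ is trivial in $Y$, the relation $a\rel jb$ in $G$ implies $a\mathrel\delta b$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A$ be a Taylor algebra. The following are equivalent:
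\begin{enumerate}
\item $\A$ is $n$-supernilpotent;
\item $\A$ is a subreduct of an $n$-supernilpotent Mal'cev algebra;
\item $\A$ is a subalgebra of some $\G\in\V(\A)$ which has an $n$-supernilpotent expansion $\langle\G,\cdot,{}^{-1},e\rangle$, where $\langle G,\cdot,{}^{-1},e\rangle$ is a group;
\item $\A$ is a subalgebra of some $\G\in\V(\A)$ whose universe is a filtered group of degree $n-1$ and whose basic operations are polynomial maps.
\end{enumerate}
\end{theorem}
\begin{proof}
For $(1)\Rightarrow(4)$, apply Theorem \ref{thm:cong} with $\theta=1_A$; condition (a) there forces $\beta=1_G$. Lemma \ref{lem:tc} gives $(4)\Rightarrow(3)$, because the group operations are polynomial maps. The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate.
\end{proof}

For Mal'cev algebras no completion is needed, and the embedding splits.

\begin{corollary}\label{cor:retract}
An $n$-supernilpotent Mal'cev algebra $\A$ is a retract of a subalgebra $\G\le\A^A$ which has an $n$-supernilpotent expansion by a group operation. In particular, $\G$ is finite if $\A$ is finite.
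\end{corollary}
\begin{proof}
Let $X=A_\theta$ with $\theta=1_A$. The Mal'cev term is a morphism, and $\gamma_n$ is trivial by Theorem \ref{thm:moorhead}. Let $G$ be the component of the constants in $\Hom(X,X)$. Apply Proposition \ref{prop:group} with $W$ a point, and then Lemma \ref{lem:tc}. Evaluation at a point retracts $\G$ onto the constants.
\end{proof}

We also obtain the representation of polynomials from \cite[Thm.~3.10]{wires}, now for all Taylor algebras and with an associative product.

\begin{corollary}
Let $\A\le\G$ be as in Theorem \ref{thm:main}(4), and fix $o\in A$. Every $f\in\Pol_k\A$ can be written as a product, ordered by size of $S$,
\[
f(x_1,\ldots,x_k)=\prod_{S\subseteq[k],\ |S|<n}f_S(\bar x_S).
\]
Here $f_S$ is a polynomial of the expanded group in the variables $x_i$ with $i\in S$. It takes values in $G_{|S|}$, and it takes the value $e$ whenever one of its arguments is $o$.
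\end{corollary}
\begin{proof}
Let $q(\omega)$ be the value of $f$ after $x_i$ is replaced by $o$ for each $i$ with $\omega_i=0$. Then $q$ is a cube. Factor it as in \eqref{eq:factor}, and put $f_S=g_\omega$, where $\omega$ is the indicator of $S$. This is a polynomial in $\bar x_S$, and it lies in $G_{|S|}$ by Lemma \ref{lem:HK}. If $x_i=o$, then $q$ does not depend on $\omega_i$. Deleting the factors with $\omega_i=1$ then gives another factorization of $q$, so by uniqueness these factors are trivial. Now evaluate \eqref{eq:factor} at $\one$.
\end{proof}

\begin{example}
One cannot in general take $G=A$. The real interval $[0,1]$ with $t(x,y)=(x+y)/2$ is an abelian Taylor algebra. If it had an abelian expansion by a Mal'cev operation $m$, then $m$ would commute with $t$. This would give
\[
t(m(x,y,z),y)=m(t(x,y),t(y,y),t(y,z))=t(x,z),
\]
so $m(x,y,z)=x-y+z$, which does not preserve the interval.

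Nor can the Taylor term be dropped. Moore and Moorhead \cite{MM} construct supernilpotent algebras which are not nilpotent. Every subreduct of a supernilpotent Mal'cev algebra is nilpotent, by \cite{AM}, so their algebras fail (2).
\end{example}

\subsection{Abelian Groups}

For $n=2$ the group in Theorem \ref{thm:main} is abelian and the polynomial maps are affine, so we recover the theorem of Kearnes and Szendrei. We now determine for which $n$ an abelian group is enough.

Let $I$ be the augmentation ideal of the integral group ring of a group $\Gamma$. For each $n\ge4$ there is a group $\Gamma$, nilpotent of class less than $n$, with an element $g\ne e$ such that $g-e\in I^n$. This failure of the dimension subgroup conjecture is due to Rips \cite{rips} for $n=4$ and to Gupta \cite{gupta} in general.

\begin{theorem}\label{thm:abelian}
If $n\le3$, the group in Theorem \ref{thm:main}(3) can be chosen abelian. For each $n\ge4$ there is an $n$-supernilpotent group which is not a subreduct of any $n$-supernilpotent expansion of an abelian group.
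\end{theorem}
\begin{proof}
We have dealt with $n=2$. Let $n=3$, and take $\G$ as in Theorem \ref{thm:main}(4). Then $Z=G_2$ is central, $M=G/Z$ is abelian, and the commutator induces an alternating biadditive map $M^2\to Z$. Write each finitely generated $F\le M$ as a direct sum of cyclic groups $\langle x_i\rangle$. Define a biadditive map $b_F:F^2\to Z$ by setting $b_F(x_i,x_j)=[x_i,x_j]$ for $i<j$, and $b_F(x_i,x_j)=e$ otherwise. Then $[x,y]=b_F(x,y)b_F(y,x)^{-1}$ on $F$.

Choose an ultrafilter on the set of these $F$ which contains $\{F:x\in F\}$ for every $x\in M$. Let $G^*\supseteq Z^*$ be the corresponding ultrapowers, with the ultrapower operations and cubes. The maps $b_F$ induce a biadditive map $b:M^2\to Z^*$ with the same commutator identity. The subgroup $G^+=GZ^*$ is the union of the $\gamma_2$-classes of $G^*$ which meet $G$. So it is the universe of an algebra $\G^+\in\V(\A)$ containing $\A$, and $G^+/Z^*\cong M$. Writing $\bar x$ for the image of $x$ in $M$, define
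\[
x+y=xy\,b(\bar x,\bar y)^{-1},\qquad -x=x^{-1}b(\bar x,\bar x)^{-1}.
\]
Biadditivity makes these the operations of a group, and the commutator identity makes the group abelian.

By Lemma \ref{lem:HK}, the cubes of $G^+$ are affine functions of $\omega$ modulo $Z^*$. So for cubes $q,q'$, the map $b(\bar q,\bar q')$ is a product of maps $z^{[\omega]}$ with $z\in Z^*$ and $|\omega|\le2$, and is therefore a cube. Hence $+$ and $-$ are morphisms, and $\langle\G^+,+,-,e\rangle$ is $3$-supernilpotent by Lemma \ref{lem:tc}.

Now let $n\ge4$, and take $\Gamma$ and $g$ as above. Filtering $\Gamma$ by its lower central series shows that it is $n$-supernilpotent. Suppose that $\Gamma$ is a subreduct of an $n$-supernilpotent expansion $\mathbf E$ of an abelian group $\langle E,+,-,0\rangle$. Consider the polynomial
\[
s(x_1,\ldots,x_n)=\sum_{\omega\in Q_n}(-1)^{n-|\omega|}\,x_1^{\omega_1}\cdots x_n^{\omega_n}
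\]
of $\mathbf E$, where $x^0$ means the identity $e$ of $\Gamma$ and the products are associated to the left. It vanishes whenever some $x_i=e$. The term condition therefore gives $s(h_1,\ldots,h_n)=0$ for all $h_i\in\Gamma$. So the additive map $\mathbb Z\Gamma\to E$ which extends the inclusion annihilates every product $(h_1-e)\cdots(h_n-e)$. These products span $I^n$. Hence $g=e$ in $E$, a contradiction.
\end{proof}

Our results concern commutators with equal entries. We have not been able to treat unequal entries, where the induction in Proposition \ref{prop:descent} has no starting point. The following problem has a positive answer for $n=2$ by \cite{KS}, and for $\theta_1=\cdots=\theta_n$ by Theorem \ref{thm:cong}.

\begin{problem}
Let $\theta_1,\ldots,\theta_n$ be congruences of a Taylor algebra $\A$ whose hypercommutator is $0_A$. Is $\A$ a subreduct of a Mal'cev algebra with congruences $\beta_i$ restricting to $\theta_i$ such that $[\beta_1,\ldots,\beta_n]=0$?
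\end{problem}

\begin{thebibliography}{99}

\bibitem{aichinger} E. Aichinger, \emph{Bounding the free spectrum of nilpotent algebras of prime power order}, Israel J. Math. 230 (2019), 919--947.

\bibitem{AM} E. Aichinger and N. Mudrinski, \emph{Some applications of higher commutators in Mal'cev algebras}, Algebra Universalis 63 (2010), 367--403.

\bibitem{ACS} O. Antol\'{\i}n Camarena and B. Szegedy, \emph{Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem{bulatov} A. Bulatov, \emph{On the number of finite Mal'tsev algebras}, Contributions to General Algebra 13, Heyn, Klagenfurt, 2001, 41--54.

\bibitem{candela} P. Candela, \emph{Notes on nilspaces: algebraic aspects}, Discrete Analysis (2017), arXiv:1601.03693.

\bibitem{day} B. Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra 2 (1972), 1--11.

\bibitem{gupta} N. Gupta, \emph{The dimension subgroup conjecture}, Bull. London Math. Soc. 22 (1990), 453--456.

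\bibitem{GMV} Y. Gutman, F. Manners and P. Varj\'u, \emph{The structure theory of nilspaces I}, J. Anal. Math. 140 (2020), 299--369.

\bibitem{herrmann} C. Herrmann, \emph{Affine algebras in congruence modular varieties}, Acta Sci. Math. (Szeged) 41 (1979), 119--125.

\bibitem{HK} B. Host and B. Kra, \emph{Parallelepipeds, nilpotent groups and Gowers norms}, Bull. Soc. Math. France 136 (2008), 405--437.

\bibitem{KS} K. Kearnes and \'A. Szendrei, \emph{The relationship between two commutators}, Internat. J. Algebra Comput. 8 (1998), 497--531.

\bibitem{MM} M. Moore and A. Moorhead, \emph{Supernilpotence need not imply nilpotence}, J. Algebra 535 (2019), 225--250.

\bibitem{moorhead} A. Moorhead, \emph{Supernilpotent Taylor algebras are nilpotent}, Trans. Amer. Math. Soc. 374 (2021), 1229--1276.

\bibitem{mudrinski} N. Mudrinski, \emph{2-supernilpotent Mal'cev algebras}, Monatsh. Math. 172 (2013), 161--166.

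\bibitem{oprsal} J. Opr\v{s}al, \emph{A relational description of higher commutators in Mal'cev varieties}, Algebra Universalis 76 (2016), 367--383.

\bibitem{rips} E. Rips, \emph{On the fourth integer dimension subgroup}, Israel J. Math. 12 (1972), 342--346.

\bibitem{SS} \v{Z}. Semani\v{s}inov\'a and D. Stanovsk\'y, \emph{Three concepts of nilpotence in loops}, arXiv:2207.13490.

\bibitem{taylor} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\bibitem{wires} A. Wires, \emph{On supernilpotent algebras}, arXiv:1701.08949.

\end{thebibliography}

\end{document}
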